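\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand\R{\mathbb R}
\newcommand\la{\lambda}
\newcommand\f{\mathfrak f}
\newcommand\n{\mathfrak n}
\newcommand\m{\mathfrak m}
\newcommand\h{\mathfrak h}
\newcommand\ag{\mathfrak a}
\newcommand\bg{\mathfrak b}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Einstein solvmanifolds whose nilradical is a nilpotent product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nikolayevsky proved that exactly six free nilpotent Lie algebras of class at least three are Einstein nilradicals. We show that in class $p\ge5$ the obstruction requires much less than freeness. The $p$-step free product of two arbitrary nonzero nilpotent Lie algebras, and more generally a $p$-step product over any connected graph, is an Einstein nilradical only when it is the free five-step algebra on two generators. The threshold $p\ge5$ is optimal. We also show that no quotient of a $p$-step Einstein nilradical by a term of its descending central series is such a product beyond class $p/2+O(\log p)$. For the Lie algebras attached to graphs, we give a criterion in class three, and the complete list in every class when the graph is vertex-transitive.
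\end{abstract}

\section{Introduction}\label{s:intro}

Every homogeneous Einstein space of negative scalar curvature is a solvmanifold \cite{BL}, and every Einstein solvmanifold is standard \cite{L2}. By the structure theory of \cite{H,L1}, classifying these spaces therefore amounts to classifying \emph{Einstein nilradicals}, the nilpotent Lie algebras which occur as nilradicals of Einstein metric solvable Lie algebras.

Let $\f(m,p)$ be the free $p$-step nilpotent Lie algebra on $m\ge2$ generators. Nikolayevsky \cite{N1} proved that it is an Einstein nilradical exactly when $p\le2$, or $p=3$ and $m\le5$, or $p=4,5$ and $m=2$. His proof uses the action of $\mathrm{GL}(m)$ to find the Einstein derivation, and then shows that the dimensions of its eigenspaces grow too fast. In this paper we extend the theorem to algebras with arbitrary relations inside separate groups of generators. For these, neither the Einstein derivation nor the dimensions are known in advance.

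We write $\n=\n^1\supset\n^2\supset\cdots$ for the descending central series, and $\gr\n=\bigoplus_j\n^j/\n^{j+1}$. Throughout, $\Gamma$ is a finite simple \emph{connected graph with at least two vertices}. Assign to every vertex $i$ a nonzero finite-dimensional real nilpotent Lie algebra $\ag_i$ of class at most $p$. The \emph{graph product} $L$ of the $\ag_i$ is their free product modulo the relations $[\ag_i,\ag_j]=0$ for distinct nonadjacent $i,j$. We call $L/L^{p+1}$ a \emph{$p$-step product}. It maps onto $\f(2,p)$, so its class is exactly $p$.

If $\Gamma$ is a single edge, this is the free product $\ag*\bg$ in the variety of nilpotent Lie algebras of class at most $p$. If all the factors are one-dimensional, we write $\f(\Gamma)$ for $L$ and $\f(\Gamma,p)$ for $L/L^{p+1}$. The complete graph on $m$ vertices gives $\f(m,p)$.

\begin{theorem}\label{t:1}
1. For $p\ge5$, a $p$-step product is an Einstein nilradical if and only if it is isomorphic to $\f(2,5)$. For $p\ge6$, no Einstein nilradical has the same associated graded algebra as a $p$-step product.

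2. A four-step free product $\ag*\bg$ which is an Einstein nilradical has at most six generators. In class three there is no such bound: $\R^2*\R^n$ is an Einstein nilradical for every $n\ge1$.

3. Let $\n$ be any Einstein nilradical of class $p$. If $\n/\n^{q+1}$ is a $q$-step product (for instance, if it is $\f(m,q)$), then $q<p/2+5\ln p+2$.
\end{theorem}

In particular, for $p\ge6$ a single generator which occurs in no relation, other than those of nilpotency, already rules out an Einstein extension. Assertion 3 puts no condition at all on the relations of degree greater than $q$.

The second theorem treats the algebras $\f(\Gamma,p)$ in small class. For a set $S$ of three vertices, let $\tau_\Gamma(S)$ be $2$ if $S$ induces a triangle, $1$ if it induces a path, and $0$ otherwise. For a function $\la$ on the vertices, put $\la(S)=\sum_{v\in S}\la_v$.

\begin{theorem}\label{t:2}
1. Let $\la$ be the unique minimum point of the quadratic function
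\[
\sum_v(\la_v-1)^2+\sum_{uv}\bigl((\la_u+\la_v-1)^2+(2\la_u+\la_v-1)^2+(\la_u+2\la_v-1)^2\bigr)+\sum_S\tau_\Gamma(S)(\la(S)-1)^2,
\]
where $uv$ runs over the edges of $\Gamma$. For a graph $\Delta$ on the same vertices, set
\[
\rho(\Delta)=\sum_{uv\in\Delta}(4\la_u+4\la_v-3)+\sum_S\tau_\Delta(S)(\la(S)-1).
\]
Then $\f(\Gamma,3)$ is an Einstein nilradical if and only if $2\la_u+\la_v>1$ for all ordered pairs of adjacent vertices, and $\rho(\Delta)<\rho(\Gamma)$ for every $\Delta$ obtained from $\Gamma$ by deleting at least one edge.

2. Let $\Gamma$ be vertex-transitive of valency $k$. Then $\f(\Gamma,p)$ is an Einstein nilradical exactly in the following cases:

(a) $p\le2$;

(b) $p=3$ and $k\le4$;

(c) $p=4$ and $\Gamma$ is an edge or a cycle of length at least five;

(d) $p=5$ and $\Gamma$ is an edge.
\end{theorem}

For complete graphs, assertion 2 is the list of \cite{N1}. The cycles in (c) show that the threshold in Theorem~\ref{t:1} cannot be lowered.

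\begin{remark}
The algebras $\f(\Gamma,2)$ were introduced in \cite{DM}, and the Einstein nilradicals among them were characterized by Lauret and Will \cite{LW}. Der\'e and Gantois \cite{DG} determine which $\f(\Gamma,p)$ have a nice basis, and announce applications to Einstein nilradicals. When a nice basis exists, as it does for $p=3$ and a triangle-free graph, a criterion is also given by \cite[Theorem 3]{N2}. Connectedness of $\Gamma$ is no loss: a disconnected graph gives a direct sum, which is an Einstein nilradical exactly when all the summands are \cite[Theorem 7]{N2}.
\end{remark}

\begin{remark}
From \cite{N1} we use five individual cases: $\f(2,4)$ and $\f(2,5)$ are Einstein nilradicals, while $\f(3,4)$, $\f(2,6)$ and $\f(2,7)$ are not. We do not classify all the products in classes three and four, and we do not claim that the bounds in assertions 2 and 3 of Theorem~\ref{t:1} are sharp.
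\end{remark}

Section~\ref{s:facts} contains the background on Einstein solvmanifolds and on graph products. Theorem~\ref{t:1} is proved in Section~\ref{s:one}, except for the example in assertion 2. That example and Theorem~\ref{t:2} are treated in Section~\ref{s:two}.

\section{Preliminaries}\label{s:facts}

\subsection{Einstein solvmanifolds}\label{ss:einstein}

By \cite{H,L1,L2}, a nilpotent Lie algebra $\n$ is an Einstein nilradical if and only if it has an inner product, the \emph{nilsoliton metric}, whose Ricci operator is
\[
\ric=\phi-\id
\]
for a derivation $\phi$. This \emph{Einstein derivation} is symmetric and has positive eigenvalues.

For any inner product on $\n$, we have $\Tr(\ric\circ\,\psi)=0$ for all derivations $\psi$, and $\ric$ commutes with the symmetric derivations. If an orthonormal basis $E_i$ has structure constants $c_{ij}^k$ and $WE_i=w_iE_i$, then
\begin{equation}\label{eq:ric}
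\Tr(\ric\circ\,W)=\tfrac14\sum\nolimits_{i,j,k}(w_k-w_i-w_j)(c_{ij}^k)^2
\end{equation}
(see \cite[Section 2.1]{N1} and \cite[Lemma 2.2]{H}). In particular the Ricci curvature is nonpositive on $(\n^2)^\perp$, so the eigenvalues of $\phi$ on $\n/\n^2$ lie in $(0,1]$.

A \emph{weighted basis} is a basis $E_i$ of $\n$, together with real numbers $w_i$, such that $w_k\ge w_i+w_j$ whenever $c_{ij}^k\ne0$. The following lemma is the dual form of the convexity argument of \cite[Lemma 1]{N1}, applied to an arbitrary $\phi$-invariant filtration.

\begin{lemma}\label{l:weights}
Let $\phi$ be an Einstein derivation, and $(E_i,w_i)$ a weighted basis with $\phi E_i=\mu_iE_i$. Then $\sum w_i(\mu_i-1)\ge0$. The inequality is strict if $w\ne0$ and all the $E_i$ of nonzero weight lie in $\n^2$.
\end{lemma}

\begin{proof}
In each eigenspace of $\phi$, orthonormalize the $E_i$ in order of decreasing weight. The subspaces $\mathrm{Span}(E_i:w_i\ge s)$ do not change, so the new basis is again weighted, and \eqref{eq:ric} gives the inequality.

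Under the additional assumption, the vectors of weight zero generate $\n$, so all the weights are nonnegative. Hence the operator $W$ defined by the new basis maps $\n$ into $\n^2$. Equality would make $W$ a derivation, and therefore nilpotent. Being symmetric, it would be zero.
\end{proof}

We use two special cases. Let $\n$ have class $p\ge3$. Put $\omega_j=0,\frac12,1$ according as $j<p/2$, $j=p/2$, $j>p/2$, and set
\[
f_j(t)=(t-1)(t-\omega_j).
\]
Since $\omega_j$ is nondecreasing and $\omega_{i+j}\ge\omega_i+\omega_j$ for $i+j\le p$, an eigenbasis adapted to the descending central series is weighted by the $\omega_j$. Subtracting the inequality of Lemma~\ref{l:weights} from $\Tr(\ric\circ\,\phi)=0$ gives
\begin{equation}\label{eq:Q}
Q:=\sum\nolimits_{j=1}^p\Tr f_j\bigl(\phi|_{\n^j/\n^{j+1}}\bigr)\le0.
\end{equation}
Note that $f_j\ge-\frac14$ for $j<p/2$, $f_j\ge-\frac1{16}$ for $j=p/2$, and $f_j(t)=(t-1)^2$ for $j>p/2$. The terms with $j=1$ are nonpositive.

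Next let $p\le5$ and $\n''=[\n^2,\n^2]$. The weights $0,1,2$ on the flag $\n\supset\n^2\supset\n''$ give
\begin{equation}\label{eq:derived}
\Tr(\phi-\id)|_{\n^2}+\Tr(\phi-\id)|_{\n''}\ge0.
\end{equation}

Finally, the maximal split tori of a real linear algebraic group $G$ are conjugate \cite[Theorem 15.14]{B}. So, given a split torus $T\subset G$, every real diagonalizable element of the Lie algebra of $G$ is conjugate to one commuting with $T$. For example, if the generators of $\n$ can be rescaled independently by automorphisms, we may assume that they are eigenvectors of $\phi$. The equations $\Tr((\phi-\id)\psi)=0$ then say that $\phi$ is the unique derivation of this form minimizing $\Tr(\phi-\id)^2$.

\subsection{Graph products}\label{ss:products}

We consider words in the vertices of a graph up to interchanging consecutive letters which are distinct and nonadjacent. These words form a cancellative monoid, whose algebra is $U(\f(\Gamma))$. The subword formed by two adjacent vertices is well defined. The algebra $\f(\Gamma)$ is graded by the multidegree in the vertices, and the letters of a nonzero multihomogeneous element induce a connected subgraph.

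\begin{lemma}\label{l:gr}
Let $L$ be the graph product of the $\ag_i$.

(a) The algebra $\gr L$ is the graph product of the $\gr\ag_i$.

(b) Suppose that each $\ag_i$ is positively graded and carries a diagonalizable derivation of degree zero. The eigenvalues, with multiplicities, of the induced derivation in each degree of $L$ do not change if the brackets of the $\ag_i$ are replaced by zero.
\end{lemma}

\begin{proof}
We need the analogue of Green's normal form \cite{G}; see \cite{C} for graded Hopf algebras. Let $I_i$ be the augmentation ideal of $U(\ag_i)$. Let $T$ be the associative algebra generated by the vector spaces $I_i$, subject only to commutation of $I_i$ and $I_j$ for distinct nonadjacent $i,j$. It is the direct sum of the spaces $I_{i_1}\otimes\dots\otimes I_{i_k}$ over all words. We have $U(L)=T/R$, where $R$ is generated by the elements $a\otimes a'-aa'$ with $a,a'$ in the same $I_i$.

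Say that two occurrences of $i$ in a word belong to the same block if no letter adjacent to $i$ stands between them. The letters of a block can be brought together and multiplied, and this leaves the other blocks unchanged. Doing so in every block defines a projection of $T$. It is the identity modulo $R$, and it vanishes on $R$ by associativity. Therefore
\begin{equation}\label{eq:normal}
U(L)=\bigoplus I_{i_1}\otimes\dots\otimes I_{i_k},
\end{equation}
the sum being over the words all of whose blocks have length one. By the Poincar\'e--Birkhoff--Witt theorem, the graded characters of a Lie algebra and of its enveloping algebra determine each other. This proves (b).

Filter each $I_i$ by its powers, and \eqref{eq:normal} by the tensor product filtration $F^n$. It is multiplicative, $F^1$ is the augmentation ideal $I$, and $F^n\subset I^n$. Hence $F^n=I^n$. Apply the standard isomorphism $\gr U(\mathfrak g)\cong U(\gr\mathfrak g)$ to $L$ and to the $\ag_i$. It shows that $\gr L$ has the same graded dimension as the graph product of the $\gr\ag_i$. The latter maps onto $\gr L$, which proves (a).
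\end{proof}

We record some dimensions. The homogeneous components of the free Lie algebra on two generators have dimensions
\[
d_j(2)=2,\,1,\,2,\,3,\,6,\,9,\,18,\,30,\,56,\,99,\,186,\,335,\dots\qquad(j=1,2,\dots).
\]
Witt's formula gives $2^j-2^{j/2+1}\le jd_j(2)\le2^j$, so $d_{j+1}(2)/d_j(2)\ge2(7/8)^2$ for $j\ge7$. Together with the listed values, this proves the first of the following inequalities; the second follows by induction:
\begin{equation}\label{eq:free}
d_{j+1}(2)\ge\tfrac32d_j(2)\quad(j\ge2),\qquad\sum\nolimits_{i\le j}d_i(2)\le2d_{j+1}(2)\quad(j\ge1).
\end{equation}

The untruncated free product of a line $\R b$ and $\ag$ is the semidirect product of $\ag$ and the free Lie algebra on $U(\ag)b$. If $U(\ag)$ has Hilbert series $H(t)$, the part of degree $i\ge1$ in $b$ therefore has series $\frac1i\sum_{d|i}\mu(d)H(t^d)^{i/d}$, with $\mu$ the M\"obius function. This gives Table~\ref{tab:dim}, in which $\h$ is the three-dimensional Heisenberg algebra.

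\begin{table}[h]
\centering\small\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|cc|cc|cc|ccc|cccc|}\hline
$\ag$&(1,0)&(0,1)&(1,1)&(0,2)&(1,2)&(2,1)&(1,3)&(2,2)&(3,1)&(1,4)&(2,3)&(3,2)&(4,1)\\\hline
$\R$&1&1&1&0&1&1&1&1&1&1&2&2&1\\
$\R^2$&1&2&2&0&3&2&4&4&2&5&10&7&2\\
$\h$&1&2&2&1&4&2&6&5&2&9&14&8&2\\
$\R^6$&1&6&6&0&21&6&56&36&6&&&&\\\hline
\end{tabular}
\caption{Dimensions in $\R b*\ag$, by the degrees in $b$ and in the generators of $\ag$.}\label{tab:dim}
\end{table}

Subtracting twice the first row from the second counts the elements which involve all three vertices of a path. Their dimensions are $1,4,12$ in degrees $3,4,5$. For a triangle, Witt's formula gives $2$ and $9$ in degrees $3$ and $4$.

\section{Proof of Theorem~\ref{t:1}}\label{s:one}

With two exceptions, which are handled by \eqref{eq:derived}, we contradict \eqref{eq:Q} without computing $\phi$. There are three steps. First we replace the product by the Lie algebra of a larger graph, and split $Q$ according to the set $S$ of generators involved. Secondly, for $|S|\ge3$ we show that the dimensions at least double from one degree to the next, and we reduce the estimate to one variable by averaging. Thirdly, we estimate the contribution of the generators and of the sets with $|S|=2$. It is positive for $p\ge8$; in smaller class we compare it with the surplus coming from $|S|=3$.

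\subsection{Reduction to a graph}

Let $\n$ be an Einstein nilradical of class $p\ge4$, and put $h=\lfloor p/2\rfloor$. Suppose that $h<q\le p$ and that $\n/\n^{q+1}$ has the same associated graded algebra as a $q$-step product of the $\ag_i$. Except in the proof of assertion 3, we take $q=p$.

By Lemma~\ref{l:gr}(a), $\gr(\n/\n^{q+1})$ is the $q$-step product of the $\gr\ag_i$. Its group of graded automorphisms contains the torus which dilates the factors independently. After conjugation, the derivation induced by $\phi$ commutes with this torus, and so preserves every factor. Choose an eigenbasis $X_i$ of the degree one part of $\gr\ag_i$, with eigenvalues $\la_u\in(0,1]$. Extend it to a basis $Y_i$ of $\gr\ag_i$ consisting of Lie monomials in $X_i$.

Make $Y=\bigsqcup Y_i$ into a graph by joining all of $Y_i$ to all of $Y_j$ whenever $i$ and $j$ are adjacent. The subgraph $X=\bigsqcup X_i$ is connected; put $m=|X|$. We call the letters of $Y\setminus X$ \emph{composite}. The \emph{content} of a letter is the vector in $\mathbb Z_{\ge0}^X$ which counts the occurrences of the generators in it. The content of a composite letter involves at least two generators. Extending additively, we grade $\f(Y)$ by content. An element of content $\beta$ is given the degree $|\beta|=\sum\beta_u$ and the eigenvalue $\la(\beta)=\sum\beta_u\la_u$. By Lemma~\ref{l:gr}(b), in each degree $j\le q$ these are exactly the eigenvalues of $\phi$ on $\n^j/\n^{j+1}$.

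Let $\m$ be the derived algebra of $\f(Y)$, and $m_\beta$ the dimension of its part of content $\beta$. For $S\subset X$, let $\m^S$ be the sum of the parts with $\supp\beta=S$, and $d_j^S$ its dimension in degree $j$. If $\m^S\ne0$, then $S$ is connected and $|S|\ge2$.

For each composite letter $z$ choose an adjacent generator $b$, and \emph{attach} $z$ to the set $S$ for which $[z,b]\in\m^S$. This set has at least three elements. Let $n_j^S$ be the number of letters of degree $j$ attached to $S$, and define
\[
Q_S=\sum_{\supp\beta=S,\ |\beta|\le q}m_\beta f_{|\beta|}(\la(\beta))+\sum_{z\text{ attached to }S}f_{\deg z}(\la(z)).
\]
The terms of $Q$ of degree greater than $q$ are squares. Hence
\begin{equation}\label{eq:split}
Q\ge\sum\nolimits_{u\in X}f_1(\la_u)+\sum\nolimits_SQ_S .
\end{equation}

\subsection{Growth of the multiplicities}

\begin{lemma}\label{l:growth}
Let $|S|\ge3$, and let $P\subset S$ consist of one generator or of two adjacent generators. Then the map $(\xi_u)_{u\in P}\mapsto\sum_{u\in P}[u,\xi_u]$ is injective on $(\m^S)^P$. Consequently,
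\[
m_{\beta+u}\ge m_\beta\quad(u\in S=\supp\beta),\qquad d^S_{j+1}\ge2d^S_j+n_j^S.
\]
\end{lemma}

For one generator, injectivity also follows from the description of centralizers in \cite{P}.

\begin{proof}
Suppose that the kernel is nonzero. Passing to one multidegree in $Y$, and shrinking $P$ if necessary, we get a multihomogeneous identity $\sum u\xi_u=\sum\xi_uu$ in $U(\f(Y))$ with all $\xi_u\ne0$.

The letters of $\xi_u$ form a connected set of at least two elements, which meets the set $Y_i$ containing $u$. So one of them is adjacent to $u$, and the letters of the identity form a connected set containing $P$. This set is larger than $P$, since $|S|\ge3$. It therefore contains a letter $z\notin P$ adjacent to some $v\in P$.

No words cancel on the left-hand side: the monoid is cancellative, and for different $u$ the subwords formed by $P$ begin with different letters. Likewise no words cancel on the right. Thus every word of the common value has the form $ut$ with $u\in P$, and $tu$ is again a word of that value. We may repeat this operation indefinitely. It rotates the subword formed by $P$, so it moves a letter $v$ infinitely often. But the number of letters $v$ preceding the first $z$ drops at each such move, and is unchanged at the other moves. This is impossible.

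The first inequality is the case $|P|=1$. For the second we may assume $\m^S\ne0$, and take $|P|=2$. The image consists of elements of length at least three in $Y$. It is therefore independent of the $n_j^S$ brackets $[z,b]$ coming from the attached letters of degree $j$.
\end{proof}

Summing the second inequality gives $\sum_{j\le i}(d_j^S+n_j^S)\le d_{i+1}^S$. For odd $p$, the terms of $Q_S$ of degree at most $h$ therefore add up to at least $-\frac14d_{h+1}^S$. For even $p$ they add up to at least
\[
-\tfrac14d_h^S-\tfrac1{16}(d_h^S+n_h^S)\ge-\tfrac5{32}d_{h+1}^S.
\]
To estimate the remaining terms we use the martingale property of P\'olya's urn. For $3\le k\le l$, put
\[
\eta(k,l)=\min_{x\in\R}\ \sum_{j=k}^l\frac{(j-1)(j-2)}{(k-1)(k-2)}\,(jx-1)^2,\qquad\eta_p=\eta(h+1,p).
\]

\begin{lemma}\label{l:urn}
Let $|S|\ge3$, and let $\beta\mapsto M_\beta\ge0$ be a function on $\mathbb Z_{>0}^S$ which is nondecreasing in each coordinate. Then, for every $\la\in\R^S$,
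\[
\sum_{k\le|\beta|\le l}M_\beta(\la(\beta)-1)^2\ge\eta(k,l)\sum_{|\beta|=k}M_\beta.
\]
\end{lemma}

\begin{proof}
We may assume that the last sum is positive. Put $\nu_\beta=M_\beta$ for $|\beta|=k$, and define recursively
\[
\nu_\beta=\frac1{j-2}\sum_{u:\ \beta_u\ge2}(\beta_u-1)\nu_{\beta-u}\qquad(|\beta|=j+1>k).
\]
Since $\sum_u(\beta_u-1)=j+1-|S|\le j-2$, induction gives $\nu_\beta\le M_\beta$. For $|\gamma|=j$ we have $\sum_u\gamma_u(\gamma+u)=(j+1)\gamma$. Hence
\[
\sum_{|\beta|=j+1}\nu_\beta=\frac j{j-2}\sum_{|\gamma|=j}\nu_\gamma,\qquad
\sum_{|\beta|=j+1}\nu_\beta\,\beta=\frac{j+1}{j-2}\sum_{|\gamma|=j}\nu_\gamma\,\gamma.
\]
So the mass of $\nu$ in degree $j$ is proportional to $(j-1)(j-2)$. The $\nu$-average of $\la(\beta)$ in degree $j$ is $jx$, with $x$ independent of $j$. Now apply Jensen's inequality in each degree.
\end{proof}

The minima we need are computed from the identity
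\begin{equation}\label{eq:min}
\min_x\sum a_j(jx-1)^2=\sum a_j-\frac{(\sum ja_j)^2}{\sum j^2a_j}=\frac{\sum a_j}{\sum j^2a_j}\,\min_c\sum a_j(j-c)^2\qquad(a_j>0).
\end{equation}
Table~\ref{tab:min} lists lower bounds for $\eta_p$. It also lists the polynomials
\[
g_p(x)=\sum\nolimits_{j=1}^pd_j(2)f_j(jx),
\]
together with lower bounds for their minima.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|l|r|}\hline
$p$&$\eta_p\ge$&$g_p(x)$&$g_p\ge$\\\hline
4&$1/19$&$72x^2-41x+5.5$&$-0.337$\\
5&$5/23$&$222x^2-100x+11$&$-0.262$\\
6&$11/93$&$546x^2-205x+19$&$-0.243$\\
7&$0.286$&$1428x^2-454x+36$&$-0.085$\\
8&$0.184$&$3348x^2-928x+64.5$&$0.19$\\
9&$0.354$&$7884x^2-1930x+119$&$0.88$\\
10&$0.249$&$17784x^2-3895x+215$&$1.7$\\
11&$0.421$&$40290x^2-7972x+398$&$3.6$\\
12&$0.187$&$88530x^2-15985x+728.5$&$6.9$\\\hline
\end{tabular}
\caption{The one-variable estimates.}\label{tab:min}
\end{table}

\begin{lemma}\label{l:large}
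Let $q=p\ge7$ and $|S|\ge3$. Then $Q_S\ge0$. If $p=7$, then $Q_S\ge0.036\,d_4^S$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:urn} and the estimates preceding it, $Q_S\ge(\eta_p-\frac14)d_{h+1}^S$ for odd $p$, and $Q_S\ge(\eta_p-\frac5{32})d_{h+1}^S$ for even $p$. Table~\ref{tab:min} settles $p\le12$. For $p\ge13$, put $l=p-h\ge7$ and replace the coefficients in the definition of $\eta_p$ by $1$. Then \eqref{eq:min} gives
\[
\eta_{2l-1}\ge\frac{l(l^2-1)}{28l^2-18l+2}\ge\frac l{28},\qquad
\eta_{2l}\ge\frac{l(l^2-1)}{28l^2+18l+2}\ge\frac l{32}.\qedhere
\]
\end{proof}

\subsection{Large class}

Let $uv$ be an edge of $X$, and write $\la_u=x+\delta$, $\la_v=x-\delta$. No composite letter occurs in $\m^{\{u,v\}}$, so this is the derived algebra of the free Lie algebra on $u,v$. By the symmetry between $u$ and $v$,
\begin{equation}\label{eq:edge}
Q_{uv}=\sum_{j=2}^qd_j(2)f_j(jx)+K\delta^2,\qquad K=\sum_{\supp\beta=\{u,v\},\ |\beta|\le q}m_\beta(\beta_u-\beta_v)^2.
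\end{equation}
For $q=p$ this gives $Q_{uv}+f_1(\la_u)+f_1(\la_v)\ge g_p(x)$. Every generator lies on an edge, and $f_1(\la_u)\le0$. So by \eqref{eq:split} and Lemma~\ref{l:large}, assertion 1 for $p\ge8$ follows once we know that $g_p>0$.

For $8\le p\le12$ this is in Table~\ref{tab:min}. Let $p\ge13$. By \eqref{eq:free}, the terms of $g_p$ with $j\le h$ add up to at least $-\frac12d_{h+1}(2)$ for odd $p$. For even $p$ they add up to at least $-\frac9{16}d_h(2)\ge-\frac38d_{h+1}(2)$. By \eqref{eq:free} and \eqref{eq:min}, the other terms add up to at least
\[
d_{h+1}(2)\,\frac{V_{p-h}}{p^2},\qquad\text{where }\ V_l=\min_c\sum_{i=0}^{l-1}(3/2)^i(i-c)^2 .
\]
Here $V_7>88$ and $V_{l+1}\ge\frac32V_l$. Since $88/13^2>\frac12$, $88/14^2>\frac38$ and $(p+2)^2/p^2<\frac32$, we get $g_p>0$ for all $p\ge13$.

To prove assertion 3, suppose that $p\ge q\ge p/2+5\ln p+2$. Then $p>13$ and $(3/2)^{q-h-2}>p^2$. Among the terms of degree greater than $h$, keep only those of degrees $q-1$ and $q$. By \eqref{eq:min}, $((q-1)x-1)^2+(qx-1)^2\ge1/(2p^2)$. For $|S|\ge3$, Lemmas~\ref{l:growth} and~\ref{l:urn} now give
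\[
Q_S\ge\frac{d_{q-1}^S}{2p^2}-\frac{d_{h+1}^S}4\ge0.
\]
For an edge, \eqref{eq:edge} and \eqref{eq:free} give
\[
Q_{uv}+f_1(\la_u)+f_1(\la_v)\ge\frac{d_{q-1}(2)}{2p^2}-\frac{d_{h+1}(2)}2>0.
\]
Hence $Q>0$, contrary to \eqref{eq:Q}.

\subsection{Classes five, six and seven}

From now on $q=p$. If $m=2$, then $\n\cong\f(2,p)$ by comparing dimensions, and \cite{N1} applies. So let $m\ge3$.

By the first row of Table~\ref{tab:dim}, $K\ge32$ in \eqref{eq:edge}. Since $|2x-1|\le1$,
\[
Q_{uv}+f_1(\la_u)\ge g_p(x)-f_1(x)+33\delta^2+(2x-1)\delta\ge g_p(x)-f_1(x)-\tfrac1{132}.
\]
The right-hand side is at least $-\epsilon_p$, where $\epsilon_5=0.095$, $\epsilon_6=0.098$ and $\epsilon_7=0$. Also $Q_{uv}\ge g_p(x)-2f_1(x)>0$ in these three classes.

Choose a spanning tree of $X$. Distribute the vertices among its edges so that one edge receives both its ends and each of the other $m-2$ edges receives one end. Note also that $X$ has at least $m-2$ connected triples. Suppose that $Q_S\ge T\ge0$ for all connected triples, and that $Q_S\ge0$ for $|S|\ge4$. Then \eqref{eq:split} gives
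\begin{equation}\label{eq:tree}
Q\ge\min g_p+(m-2)(T-\epsilon_p).
\end{equation}

\medskip\noindent\textbf{Class seven.}
A connected triple has $d_4^S\ge4$, so Lemma~\ref{l:large} allows $T=0.144$. Thus $Q\ge-0.085+0.144>0$.

\medskip\noindent\textbf{Class six.}
For $|S|\ge3$, Lemma~\ref{l:urn} gives
\[
Q_S\ge\tfrac{11}{93}d_4^S-\tfrac1{16}(d_3^S+n_3^S)-\tfrac14n_2^S.
\]
If $|S|\ge4$, then $d_3^S=n_2^S=0$ and $d_4^S\ge n_3^S$, so $Q_S\ge0$. A triangle involves no composite letters, and has $d_3^S=2$, $d_4^S=9$.

Let $S$ be a path with centre $b$. Let $e\in\{0,1\}$ be the number of letters $z$ of degree two with content supported in $S$. Then
\[
n_2^S\le e,\qquad d_3^S=1+e,\qquad d_4^S\ge4+3e+n_3^S,
\]
where $3e$ counts the brackets $[u,[z,b]]$ with $u\in S$. As $\frac{33}{93}>\frac5{16}$, we may take $T=\frac{44}{93}-\frac1{16}>0.41$. Thus $Q>-0.243+0.41-0.098>0$.

\medskip\noindent\textbf{Class five.}
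Here $\n$ is itself a product. For $|S|\ge4$, all the terms of $Q_S$ are squares. For a triangle, $Q_S\ge2\eta_5\ge\frac{10}{23}$.

For a path, let $x$ be the eigenvalue of the centre and $y$ the mean eigenvalue of the ends. By convexity and Table~\ref{tab:dim}, the elements without composite letters contribute at least
\[
65x^2+164xy+144y^2-62x-96y+17\ge\tfrac{175}{659}.
\]
The other terms of $Q_S$ are squares, except possibly for one attached letter of degree two. If there is such a letter, apply Lemma~\ref{l:urn} to the multiplicities of the elements which involve a composite letter. These are monotone by Lemma~\ref{l:growth}, because $\ad u$ preserves the span of such elements. Together with the attached letter, they contribute at least $\frac5{23}-\frac14$.

So we may take $T=\frac{175}{659}+\frac5{23}-\frac14>0.232$. For $m\ge4$, \eqref{eq:tree} gives $Q>-0.262+2(0.232-0.095)>0$. If $X$ is a triangle, it gives $Q\ge-0.262+\frac{10}{23}-0.095>0$.

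It remains to consider the case when $X$ is a path on three vertices. Then $\n=\R b*\ag$, where $\ag$ has two generators. Let $x$ and $y\pm\delta$ be the eigenvalues of $b$ and of these generators.

Suppose first that $\ag$ has class at least three. The elements of $\f(Y)$ formed from the four letters of degree at most two have the dimensions in the row $\h$ of Table~\ref{tab:dim}. They contribute at least
\[
228x^2+468xy+406y^2-201x-278y+52+2\delta^2.
\]
All the other terms of $Q$ are squares, and a letter of degree three contributes $(3y\pm\delta-1)^2$. Since $2\delta^2+(3y\pm\delta-1)^2\ge\frac23(3y-1)^2$, we obtain
\[
Q\ge228x^2+468xy+412y^2-201x-282y+\tfrac{158}3\ge\tfrac{1103}{39180}>0.
\]

Now let $\ag=\R^2$ or $\ag=\h$. The three generators can be rescaled independently, so $\phi$ is given by the minimum condition of Section~\ref{ss:einstein}. By symmetry $\delta=0$, and Table~\ref{tab:dim} gives
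\begin{align*}
\ag=\R^2:&\quad192x+176y=82,\quad176x+272y=100,&(x,y)&=(147,149)/664;\\
\ag=\h:&\quad228x+234y=102,\quad234x+406y=142,&(x,y)&=(682,709)/3151.
\end{align*}
Write $\n_j$ for the part of degree $j$. Then $\n''=[\n_2,\n_2]\oplus[\n_2,\n_3]$. The semidirect decomposition of Section~\ref{ss:products} shows that $[\n_2,\n_2]\cong\Lambda^2\n_2$. The second summand is a quotient of $\n_2\otimes\n_3$, on which $\phi-\id$ is positive because $x,y>\frac15$. Replacing it by this tensor product, we bound the left-hand side of \eqref{eq:derived} from above by
\[
107x+126y-52=-\tfrac{25}{664}\qquad\text{and}\qquad141x+202y-76=-\tfrac{96}{3151},
\]
respectively. This contradiction completes the proof of assertion 1.

\subsection{Free products of class four}

Let $\n=\ag*\bg$, where the factors have $a$ and $n\ge a$ generators, and suppose that $m=a+n\ge7$.

We first discard the composite letters. Let $z$ have content $u+v$, and let $b$ be a generator of the other factor. Put $x=\la_b$ and $y=\frac12(\la_u+\la_v)$. Then $z$, $[z,b]$ and the three brackets of $[z,b]$ with $b,u,v$ contribute at least
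\[
(2y-1)(2y-\tfrac12)+(x+2y-1)^2+(2x+2y-1)^2+2(x+3y-1)^2\ge\tfrac5{264}.
\]
These elements are independent for different $z$, and all the other terms involving composite letters are squares. So $Q\ge Q^0$, where $Q^0$ is the corresponding sum for $\f(X,4)$.

Suppose that $a\ge2$. The complete bipartite graph $X$ has $an\ge2(m-2)$ edges, each contributing at least $\min(g_4-2f_1)=\frac{19}{280}$. It has $\frac12an(m-2)\ge(m-2)^2$ connected triples, each contributing at least $\eta_4$. Hence
\[
Q^0\ge-\tfrac m4+\tfrac{19}{140}(m-2)+\tfrac1{19}(m-2)^2>0.
\]

Suppose that $a=1$, so that $X$ is a star with $n\ge6$ leaves. Let $x$ be the eigenvalue of the centre. By convexity we may replace the eigenvalues of the leaves by their mean $y$. Grouping by support gives
\[
Q^0\ge G_n:=f_1(x)+nP_1+\tbinom n2P_2+\tbinom n3P_3,
\]
where the $P_i$ depend only on $x,y$, and $P_2,P_3\ge0$. As $f_1(x)\le0$, the ratio $G_n/n$ is nondecreasing in $n$. Finally, by Table~\ref{tab:dim},
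\[
G_6=306x^2+780xy+756y^2-368x-603y+128>0.028.
\]
In both cases $Q>0$, which proves the bound in assertion 2.

\section{Proof of Theorem~\ref{t:2}}\label{s:two}

\subsection{Nilsoliton metric}

Let $\n=\f(\Gamma,p)=\bigoplus\n_\alpha$ be the decomposition by multidegree. Let $\la$ minimize $\sum_\alpha\dim\n_\alpha\,(\la(\alpha)-1)^2$, and put $r(\alpha)=\la(\alpha)-1$. By Section~\ref{ss:einstein}, the only possible Einstein derivation, up to conjugation, is the derivation $\phi$ acting on $\n_\alpha$ by $\la(\alpha)$.

Call a weighted basis a \emph{test basis} if each $E_i$ lies in some $\n_{\alpha_i}$, and the weights vanish in degree one but are not all zero. By induction on the degree, its weights are nonnegative. The next lemma is a form of the variational characterization in \cite[Theorem 2]{N2}. We prove it by the usual Kempf--Ness argument \cite{KN}.

\begin{lemma}\label{l:exist}
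The algebra $\f(\Gamma,p)$ is an Einstein nilradical if and only if $\sum w_ir(\alpha_i)>0$ for every test basis.
\end{lemma}

\begin{proof}
Necessity follows from Lemma~\ref{l:weights}. Conversely, consider the inner products $g$ for which the $\n_\alpha$ are orthogonal and the generators have length one. Put
\[
\Psi(g)=\tfrac14\|[\cdot,\cdot]\|_g^2-\sum\nolimits_\alpha r(\alpha)\ln\det(g|_{\n_\alpha}).
\]
Fix one such $g_0$. The others are $g_0(e^{-W}\cdot,\cdot)$, where $W$ is symmetric, preserves the $\n_\alpha$, and vanishes on the generators. In a homogeneous orthonormal eigenbasis of $W$, the value of $\Psi$ at $tW$ is
\[
\tfrac14\sum(c_{ij}^k)^2e^{-t(w_k-w_i-w_j)}+t\sum w_ir(\alpha_i)+\text{const}.
\]
This is convex in $t$. For $W\ne0$ it tends to $+\infty$ as $t\to+\infty$: either one of the exponentials grows, or we have a test basis. By convexity and the compactness of the unit sphere, $\Psi>\Psi(g_0)$ outside a bounded set of operators $W$. So $\Psi$ has a minimum.

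Take the minimum point as $g_0$. Differentiating and using \eqref{eq:ric}, we get $\Tr((\ric-\phi+\id)W)=0$ for all $W$ as above. The diagonal derivations are symmetric, so $\ric$ preserves the $\n_\alpha$. Hence $\ric=\phi-\id$ on $\n^2$. Both sides are orthogonal to all the diagonal derivations with respect to the trace form, so they agree on the generators as well.
\end{proof}

\subsection{Class three}

For $p=3$, the multidegrees $v$, $u+v$ and $2u+v$, with $uv$ an edge, have multiplicity one, and a triple $S$ has multiplicity $\tau_\Gamma(S)$. So $\la$ is the function in the statement of Theorem~\ref{t:2}.

For a multihomogeneous ideal $J\subset\n^2$, put $r(J)=\Tr(\phi-\id)|_J$. If $J\ne0$, weight $1$ on $J$ and weight $0$ elsewhere define a test basis, because $\n^2$ is abelian. Conversely, for any test basis the spaces $J_s=\mathrm{Span}(E_i:w_i>s)$ are such ideals, and $\sum w_ir(\alpha_i)=\int_0^\infty r(J_s)\,ds$. Thus the condition of Lemma~\ref{l:exist} says that $r(J)>0$ for all $J\ne0$.

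Every $J$ is the direct sum of a subspace of degree three and the ideal generated by a set $F$ of edges. The quotient by the latter ideal is the three-step algebra of the graph $\Gamma\setminus F$, so the value of $r$ on that ideal is $\rho(\Gamma)-\rho(\Gamma\setminus F)$. Finally, the multidegree $u+v+u'$ of a connected triple is the mean of $2u+v$ and $2u'+v$, for a suitable centre $v$. So $r$ is positive in degree three exactly when all the $r(2u+v)$ are positive. This proves assertion 1.

\medskip
We can now finish the proof of Theorem~\ref{t:1}. The three-step algebra $\R^2*\R^n$ corresponds to the complete bipartite graph with parts of sizes $2$ and $n$. Let $x$ and $y$ be the values of $\la$ on these parts, and put $s=2x+y-1$, $s'=x+2y-1$. The minimum condition reads
\[
2(x-1)+2n(x+y-1)+6ns+n(n+1)s'=0,\qquad(y-1)+2(x+y-1)+3s+2(n+1)s'=0.
\]
With $D=15n^2+29n+10$, its solution is
\[
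Dx=5n^2+9n+10,\qquad Dy=5n^2+15n-2,\qquad Ds=4n+8,\qquad Ds'=10n-4.
\]
In particular $s,s'>0$. An induced path contributes to $\rho(\Gamma)-\rho(\Gamma\setminus F)$ as soon as one of its two edges lies in $F$. Assigning half of its contribution to each edge, we get, for $F\ne\emptyset$,
\[
\rho(\Gamma)-\rho(\Gamma\setminus F)\ge|F|\bigl(x+y-1+\tfrac32s+\tfrac{n+1}2s'\bigr)=|F|\,s>0.
\]
So $\R^2*\R^n$ is an Einstein nilradical.

\subsection{Vertex-transitive graphs}

Let $\Gamma$ be vertex-transitive, with $m$ vertices and valency $k$, and let $d_j=\dim\n^j/\n^{j+1}$. By uniqueness $\la$ is constant, equal to $x=\sum jd_j/\sum j^2d_j$. For $p\ge2$ we have $px>1$. Lemma~\ref{l:exist} therefore gives case (a), and Theorem~\ref{t:1} settles $p\ge5$.

\medskip\noindent\textbf{Class three.}
Let every vertex lie in $t$ triangles, so that $d_2=km/2$ and $d_3=(k+1)d_2-mt/3$. For a set $F$ of edges, let $k_v$ be the number of edges of $F$ at $v$, and $T_F$ the number of triangles having an edge in $F$. The ideal generated by $F$ has dimension
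\[
N_F=2|F|+\sum_v\Bigl(\tbinom k2-\tbinom{k-k_v}2\Bigr)-T_F=(k+1)|F|+\tfrac12\sum_vk_v(k-k_v)-T_F
\]
in degree three.

Let $a_v$ and $b_v$ count the triangles at $v$ which have, respectively, one and both of their edges at $v$ in $F$. Then $T_F\le\sum_v(\frac12a_v+\frac13b_v)$. From $a_v+b_v\le t$, $a_v\le k_v(k-k_v)$ and $b_v\le k_v^2$ we get
\[
\frac{a_v}2+\frac{b_v}3-\frac{tk_v}{3k}\le\Bigl(\frac12-\frac{k_v}{3k}\Bigr)a_v+\frac{k-k_v}{3k}\,b_v\le\frac{k_v(k-k_v)}2.
\]
Summing over $v$ gives $N_F\ge|F|d_3/d_2$. Since $3x>1$, it follows that $\rho(\Gamma)-\rho(\Gamma\setminus F)\ge|F|\rho(\Gamma)/d_2$. So the criterion reduces to $\rho(\Gamma)>0$. Now
\[
\rho(\Gamma)\sum j^2d_j=d_1d_2+2d_1d_3-d_2d_3=m\bigl(d_2-\tfrac12(k-4)d_3\bigr),
\]
and $d_3\ge2d_2$. This is positive exactly when $k\le4$.

\medskip\noindent\textbf{Class four.}
Let $k\ge3$. Counting the elements supported on edges, paths and triangles gives
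\[
d_3\ge m\bigl(k+\tfrac23\tbinom k2\bigr)\ge\tfrac53mk,\qquad d_4\ge m\bigl(\tfrac32k+3\tbinom k2\bigr)\ge\tfrac92mk.
\]
Since $f_1(x)\le0$, we obtain
\[
\frac{3Q}{mk}\ge f_1(x)+\tfrac32f_2(2x)+5(3x-1)^2+\tfrac{27}2(4x-1)^2=268x^2-143.5x+19.25>0,
\]
contrary to \eqref{eq:Q}.

The edge and the triangle are covered by \cite{N1}. For the cycle of length four, $\f(\Gamma)$ is the free product of two copies of $\R^2$, and its enveloping algebra has Hilbert series $(1-4t+2t^2)^{-1}$. Hence $(d_j)=(4,4,12,31)$ and $x=\frac{43}{156}$. As $\dim\n''\le6$, the left-hand side of \eqref{eq:derived} is at most $(-4\cdot70-12\cdot27+37\cdot16)/156<0$.

Finally, let $\Gamma$ be a cycle of length $m\ge5$. Every multidegree is supported on an induced path. Reading its entries along the path, up to reversal, we get the types
\[
1;\qquad11;\qquad21,\ 111;\qquad31,\ 22,\ 211,\ 121,\ 1111.
\]
All have multiplicity one, except for $121$, which has multiplicity two. Thus $(d_j)=m(1,1,3,8)$ and $x=\frac{11}{40}$. The values of $40r$ in degrees $2,3,4$ are $-18,-7,4$.

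Fix a test basis. Let $\sigma_\tau$ be the sum of its weights in type $\tau$, and $s_j$ the sum in degree $j$. Bracketing with generators gives
\[
\sigma_{21}\ge2s_2,\quad\sigma_{111}\ge s_2,\quad\sigma_{31}\ge\sigma_{21},\quad\sigma_{22}\ge\tfrac12\sigma_{21},\quad\sigma_{211}\ge2\sigma_{111}.
\]
A space of type $1111$ is spanned by the bracket of the two end edges of its path, so $\sigma_{1111}\ge2s_2$.

For a path $u,v,u'$, the space $\n_{u+2v+u'}$ has the basis $A=[[u,[u',v]],v]$, $B=[[u,v],[u',v]]$. The lines $[u',\n_{u+2v}]$ and $[u,\n_{2v+u'}]$ are spanned by $A+B$ and $A-B$, so each is complementary to $B$. The sum of the two weights in this space is therefore at least the sum of the weights of the two edges, plus the weight of either $\n_{u+2v}$ or $\n_{2v+u'}$. Averaging and summing gives $\sigma_{121}\ge2s_2+\frac12\sigma_{21}$.

Altogether $s_3\ge3s_2$ and $s_4\ge2s_3+4s_2$. Hence
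\[
40\sum w_ir(\alpha_i)=-18s_2-7s_3+4s_4\ge s_3-2s_2\ge\tfrac13s_3.
\]
If $s_3>0$, this is positive. If $s_3=0$, then $s_2=0$ and the left-hand side equals $4s_4>0$. By Lemma~\ref{l:exist}, $\f(\Gamma,4)$ is an Einstein nilradical. This completes the proof of Theorem~\ref{t:2}.

\end{document}
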